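\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sD}{\mathsf D}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}

\title{Finite-Gap Waves on Fermi--Pasta--Ulam Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

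\begin{document}
\maketitle

\begin{abstract}
We consider the infinite chain
\[ \ddot q_n=V'(q_{n+1}-q_n)-V'(q_n-q_{n-1}) \]
with an analytic potential satisfying $V''(0)>0$ and $V'''(0)\neq0$. We show that every finite-gap solution of the KdV equation, of any genus and size, is the long-wave limit of exact lattice solutions which are quasi-periodic in both $n$ and $t$. The same holds for the sum of a right-moving and a left-moving finite-gap solution. For almost every such pair, lattice waves of length $1/\eps$ exist for every small $\eps$ with relative error $O(\eps^2)$, and the nearby parameters that have to be excluded have measure smaller than every power of $\eps$. This extends the one-gap theorem of Friesecke and Mikikits-Leitner. The proof combines an expansion in squared Baker--Akhiezer functions with a multiscale Newton scheme.
\end{abstract}

\section{Introduction}

The Fermi--Pasta--Ulam (FPU) chain \cite{FPU} is the system
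\begin{equation}\label{fpu}
\ddot q_n=V'(q_{n+1}-q_n)-V'(q_n-q_{n-1}),\qquad n\in\Z,
\end{equation}
of unit masses joined by anharmonic springs. Since \cite{ZK}, its regular behaviour at low energy has been attributed to the integrability of the Korteweg--de Vries (KdV) equation, which formally governs waves of length $1/\eps$ and amplitude $\eps^2$. At positive energy per particle the natural KdV solutions are the finite-gap ones. They are nonlinear superpositions of $g$ cnoidal waves, and in general they are quasi-periodic in space as well as in time.

Friesecke and Mikikits-Leitner \cite{FM} proved that for $g=1$ these solutions have exact counterparts on the lattice. They proposed the existence and stability of lattice analogues of general finite-gap solutions as a long-term goal. Here we solve the existence problem for analytic potentials. The related work falls into three groups.

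{\bf 1. Approximation theorems.} Long FPU waves follow two counter-propagating KdV waves on bounded intervals of the KdV time $\eps^3t$ \cite{SW,BP}. For localized data, recent results reach logarithmically long intervals at low regularity \cite{KL,HJ}. Higher-order normal forms are derived in \cite{GPR}; see also the survey \cite{BCM}. These results do not produce exact solutions.

{\bf 2. Exact waves.} Solitons and multi-solitons of KdV persist on the lattice \cite{FP,Mi}, and so do cnoidal waves \cite{FM}. No small divisors occur in these problems. Kriecherbauer \cite{Kr} used the method of Craig and Wayne \cite{CW} to construct quasi-periodic oscillations of infinite non-integrable chains. Those solutions bifurcate from linear waves, as do the space-time quasi-periodic solutions of nonlinear Schr\"odinger equations found by Wang \cite{Wa}. In the KdV regime, by contrast, the nonlinearity is as strong as the dispersion.

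{\bf 3. Invariant tori.} KAM theory applies to chains of fixed finite length \cite{Ri}, and to large spatially periodic finite-gap solutions of perturbed KdV equations \cite{Ku,KP,BKM}. Both settings have a discrete set of normal frequencies. This is lost on the infinite chain when the wave numbers are incommensurate.

Our result is as follows. Take any two finite-gap solutions $U_\pm(\kappa_\pm x+\nu_\pm t)$, one of which may vanish. For every small $\eps$ the chain has an exact solution
\[
q_{n+1}-q_n=\eps^2u(\theta_+,\theta_-),\qquad \theta_\pm=\eps\kappa'_\pm(\pm n-t)+\tfrac{\eps^3}{24}\nu'_\pm t,
\]
with $u\to U_+(\theta_+)+U_-(\theta_-)$ and $(\kappa',\nu')\to(\kappa,\nu)$ as $\eps\to0$. Thus any finite number of cnoidal waves, travelling in both directions, can interact forever without losing energy to other modes. For almost every pair the error is $O(\eps^2)$, as in \cite{FM}. We make no claim about stability.

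The iteration follows the Craig--Wayne--Bourgain method. Cartan's estimate and the semi-algebraic elimination of parameters are used in the manner of \cite{BGS,B1,B2}. The main additional work is to start the iteration, since the lattice is a singular perturbation of KdV. Low frequencies are treated with squared eigenfunctions, following Sachs \cite{Sa} and Krichever \cite{Kri}. High frequencies are treated with the curvature of the lattice dispersion relation.

\section{Main result}

We assume that
\begin{equation}\label{hyp}
V\text{ is real analytic near }0,\qquad V'(0)=0,\quad V''(0)>0,\quad V'''(0)\ne0 .
\end{equation}
After rescaling $q$ and $t$ we have $V'(r)=r-r^2/4+O(r^3)$. The strains $r_n=q_{n+1}-q_n$ satisfy
\begin{equation}\label{strain}
\ddot r_n=V'(r_{n+1})-2V'(r_n)+V'(r_{n-1}).
\end{equation}
The ansatz $r_n=\eps^2u(\eps(\pm n-t),\eps^3t/24)$ leads formally to
\begin{equation}\label{kdv}
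u_t-6uu_x+u_{xxx}=0 .
\end{equation}

A $g$-gap solution of \eqref{kdv} with mean zero has the form $U(\theta^0+\kappa x+\nu t)$, where $U$ is even and real analytic on $\T^g=(\R/2\pi\Z)^g$. The vectors $\kappa,\nu\in\R^g$ are local coordinates on the family of these solutions (Lemma~\ref{coord}). We take two such families, of genera $g_\pm\ge0$ with $g=g_++g_-\ge1$; genus zero means $U=0$. Put
\[
a=(\kappa,\nu)=(\kappa_+,\kappa_-,\nu_+,\nu_-),\qquad U_a(\theta)=U_+(\theta_+)+U_-(\theta_-),\qquad\theta\in\T^g .
\]
The parameter $a$ ranges over a small closed ball $\cB\subset\R^{2g}$, centred at an arbitrary pair of solutions.

A \emph{wave profile} for $(a,\eps)$ is a real, even, analytic function $u$ on $\T^g$ with mean zero such that
\begin{equation}\label{ansatz}
r_n(t)=\eps^2u(\theta_+,\theta_-),\qquad\theta_\pm=\theta^0_\pm+\eps\kappa_\pm(\pm n-t)+\tfrac{\eps^3}{24}\nu_\pm t,
\end{equation}
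solves \eqref{strain} for every $\theta^0$. We use the algebra norms $\|f\|_\rho=\sum_{m\in\Z^g}|\hat f(m)|e^{\rho|m|}$, with $|m|$ the Euclidean norm.

\begin{theorem}\label{main}
Assume \eqref{hyp}. There are $\rho,c,C>0$ and compact sets $\cD_\gamma\subset\cB$, $0<\gamma<1$, which increase as $\gamma\downarrow0$ and satisfy $|\cB\setminus\cD_\gamma|\le C\gamma^c$, with the following property. For every $p>0$ there are $\eps_0,\alpha>0$ such that, if $0<\eps<\eps_0$ and $\gamma\ge\eps^\alpha$, then the following statements hold for all $a\in\cB$ with $\operatorname{dist}(a,\cD_\gamma)\le\eps^2$, except for a set of measure at most $\eps^p$.
\begin{itemize}
\item[(a)] (existence and local uniqueness) There is exactly one wave profile $u$ for $(a,\eps)$ with $\|u-U_a\|_\rho\le C^{-1}\gamma^C$.
\item[(b)] (asymptotic shape) It satisfies $\|u-U_a\|_\rho\le C\gamma^{-C}\eps^2$.
\end{itemize}
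\end{theorem}

The sets $\cD_\gamma$ depend neither on $\eps$ nor on $V$, and the exceptional set is small to all orders. This yields statements about individual KdV solutions.

\begin{corollary}\label{cor}
Assume \eqref{hyp}.
\begin{itemize}
\item[(a)] (every solution) There is $c'>0$ such that for every $a$ in the interior of $\cB$ and every small $\eps$ there are $a_\eps$ and a wave profile $u_\eps$ for $(a_\eps,\eps)$ with $|a_\eps-a|+\|u_\eps-U_a\|_\rho=O(\eps^{c'})$.
\item[(b)] (optimal rate) For almost every $a$ one can achieve, for every small $\eps$, that $\|u_\eps-U_a\|_\rho=O(\eps^2)$ and $|a_\eps-a|=O(\eps^p)$ for all $p$.
\item[(c)] (prescribed frequencies) For almost every $a$ one can take $a_\eps=a$ in (b), except for a set of $\eps$ whose intersection with $(0,\delta)$ has measure $O(\delta^p)$ for all $p$.
\end{itemize}
\end{corollary}

\begin{remark}
If $g_+,g_-\ge1$, the rate $\eps^2$ in (b) cannot be improved. Choose $m=(m_+,m_-)$ with $\hat U_+(m_+)\hat U_-(m_-)\ne0$. Then $\hat U_a(m)=0$, whereas \eqref{prof} and Lemma~\ref{symb} below give
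\[
\eps^{-2}\hat u_\eps(m)\to-\frac{(\kappa_+\cdot m_+-\kappa_-\cdot m_-)^2}{8(\kappa_+\cdot m_+)(\kappa_-\cdot m_-)}\,\hat U_+(m_+)\hat U_-(m_-)\ne0 .
\]
\end{remark}

\begin{remark}
A mean value $\bar u\ne0$ is included by expanding $V$ about $\eps^2\bar u$ and normalizing again. This replaces $\nu$ by $\nu+6\bar u\kappa+O(\eps^2)$, which is the Galilean transformation of \eqref{kdv} up to $O(\eps^2)$. The proof uses $V$ only through \eqref{nonl}, which holds uniformly for the shifted potentials.
\end{remark}

\begin{remark}
For $g=1$ the theorem of \cite{FM} needs only $V\in C^4$ and has no exceptional set. For $g\ge2$ we do not know whether analyticity is needed, nor whether the rate in Corollary~\ref{cor}(a) can always be taken to be $\eps^2$.
\end{remark}

\section{Renormalization and the continuum limit}

Write $e_m=e^{im\cdot\theta}$. We call $m=(m_+,m_-)\ne0$ \emph{pure} if $m_+=0$ or $m_-=0$, and \emph{mixed} otherwise. Let $\Pi$ remove the mean, and let $\Pi_L$ be the projection on the modes $|m|\le L$. A trigonometric polynomial has \emph{degree} at most $L$ if it lies in the range of $\Pi_L$.

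Along \eqref{ansatz}, $e_m$ is a multiple of $e^{i\eps(\xi_mn-w_mt)}$, where
\[
Am:=(\xi_m,w_m)=\big(\kappa_+\cdot m_+-\kappa_-\cdot m_-,\ \kappa\cdot m-\tfrac{\eps^2}{24}\nu\cdot m\big).
\]
For $z=(\xi,w)$ define the symbols
\[
s=\frac2\eps\sin\frac{\eps\xi}2,\qquad P=\frac{12}{\eps^2}(s^2-w^2),\qquad D=\frac P{s^2}.
\]
We write $P_z$ for the multiplier $e_m\mapsto P(z+Am)e_m$, and likewise for $s^2$ and $D$. The subscript is dropped when $z=0$. Put
\begin{equation}\label{nonl}
N(u)=-12\eps^{-4}\big(V'(\eps^2u)-\eps^2u\big)=3u^2+O(\eps^2);
\end{equation}
the estimate is uniform on bounded complex sets. Then \eqref{ansatz} solves \eqref{strain} for all $\theta^0$ if and only if
\begin{equation}\label{prof}
Pu=s^2N(u).
\end{equation}
We look for $u=s^2h$ with $h$ even. It suffices to solve
\begin{equation}\label{Feq}
\cF(h):=\Pi\big(Ph-N(s^2h)\big)=0 .
\end{equation}
If $h_n(t)$ denotes $h$ evaluated along \eqref{ansatz}, then $q_n=h_{n-1}-h_n$ solves \eqref{fpu}. So the displacements will be quasi-periodic too.

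The derivative of $\cF$ is $\Pi T(0)$, where
\begin{equation}\label{Tz}
T(z)=P_z-Ws_z^2,\qquad W=N'(s^2h),\qquad T(z)(e_mv)=e_mT(z+Am)v .
\end{equation}
The family $T(z)$ is $2\pi/\eps$-periodic in $\xi$, and its matrix is real for real data. A \emph{column at $z$} is a trigonometric polynomial $v$, and its \emph{error} is $T(z)v-1$. By \eqref{Tz}, columns with small error at the points $A\ell$ form an approximate right inverse of $T(0)$. If $|w|>3/\eps$ and $W$ is bounded, the \emph{trivial column} $v=1/P(z)$ has error $O(\eps^2)$.

The two KdV equations appear through the variables $\sigma_\pm(z)=24\eps^{-2}(\pm\xi-w)$.

\begin{lemma}[Symbol estimates]\label{symb}
\begin{itemize}
\item[(a)] $P=\pm\xi\sigma_\pm-\xi^4-\eps^2\sigma_\pm^2/48+O(\eps^2\xi^6)=-\eps^2\sigma_+\sigma_-/48+O(\xi^4)$.
\item[(b)] For real $z$ we have $|\xi|+|w|=\eps^2\max|\sigma_\pm|/24$ and $|P|\ge\frac12(|\xi|+|w|)\min|\sigma_\pm|-\xi^4$.
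\item[(c)] $\sigma_\pm(z+Am)=\sigma_\pm(z)+\nu\cdot m-48\eps^{-2}\kappa_\mp\cdot m_\mp$.
\end{itemize}
\end{lemma}

\begin{proof}
Use $12\eps^{-2}(\xi^2-w^2)=-\eps^2\sigma_+\sigma_-/48$, the identity $\sigma_+-\sigma_-=48\eps^{-2}\xi$, and Taylor's formula for $s^2$.
\end{proof}

\section{Quasi-periodic KdV solutions}\label{sec:kdv}

Except in condition (N1) below, we treat one family and drop the index $\pm$. Let $\cJ=\{n\in\Z^g:|n|\le1\}$ and $\sD=-i\partial_\theta$.

\subsection{The finite-gap family}

Let $E_0<\dots<E_{2g}$, $R(E)=\prod_i(E-E_i)$ and $\Sigma=\{E\in\R:R(E)\ge0\}$. On the closed upper half-plane put
\[
\zeta(E)=\int_{E_0}^E\frac{\sP}{\sqrt R},\qquad\omega(E)=\int_{E_0}^E\frac{\sQ}{\sqrt R}.
\]
The real polynomials $\sP,\sQ$ have degrees $g$ and $g+1$. They are fixed by requiring that both integrals vanish over each gap, and that $\zeta=2E^{1/2}+O(E^{-1/2})$ and $\omega=8E^{3/2}+O(E^{-1/2})$. The values of $\zeta$ and $\omega$ at the ends of the $j$th gap are $\kappa_j$ and $\nu_j$. We use the following classical facts \cite{BBEIM,GH,MO}.

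\begin{itemize}
\item[(F1)] Mean zero is equivalent to $\zeta=2E^{1/2}+O(E^{-3/2})$. In that case $U=-2(\kappa\cdot\partial_\theta)^2\log\Theta$. The theta function $\Theta$ is entire, even, positive on $\T^g$, and analytic in the $E_i$.
\item[(F2)] Let $f(\theta,E)=\Theta(\theta+\mathcal A(E))/\Theta(\theta)$, where the Abel map $\mathcal A$ is bounded and vanishes at infinity. For $u=U(\theta)$ with $\theta=\theta^0+\kappa x+\nu t$, the functions $\psi_\pm=e^{\pm i(\zeta x+\omega t)/2}f(\pm\theta,E)$ satisfy
\[ -\psi_{xx}+u\psi=E\psi,\qquad\psi_t=(4E+2u)\psi_x-u_x\psi . \]
On $\Sigma$ we have $f(-\theta)=\overline{f(\theta)}$. At a band edge with $\zeta=\kappa\cdot n$, $n\in\cJ$, we have $e_n(\theta)f(\theta)=\pm f(-\theta)$.
\item[(F3)] $f(\theta)f(-\theta)=c(E)S(E,\theta)$, where $S$ is monic of degree $g$ in $E$, $c(E)\ne0$ and $E^gc(E)\to1$ at infinity. The Green's function of $-\partial_x^2+u$ is $i\psi_+(x)\psi_-(y)/(2c\sqrt R)$ for $x\ge y$. Since the flows of the KdV hierarchy are linear on the torus, $\kappa\cdot\partial_\theta S=b(E)\cdot\partial_\theta U$ with $b$ independent of $\theta$.
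\item[(F4)] $\zeta$ maps the upper half-plane conformally onto the first quadrant with vertical slits at $0<\kappa_1<\dots<\kappa_g$. It is a local coordinate at each band edge. The $\kappa_j$ and the heights of the slits are free global coordinates on the mean-zero family. As the heights tend to zero the gaps close, and $\omega\to\zeta^3$ on $\Sigma$.
\end{itemize}

The next lemma is due to Krichever and Bikbaev \cite{Kri,Bi}. We recall the proof.

\begin{lemma}\label{coord}
$(\kappa,\nu)$ are analytic local coordinates on the mean-zero family.
\end{lemma}

\begin{proof}
Consider a variation $\dot E_i$ that preserves $\kappa$, $\nu$ and the mean. The variations of $\zeta$ and $\omega$ at fixed $E$ have no periods. Hence they equal $\sP_1/\sqrt R$ and $\sQ_1/\sqrt R$, with polynomials of degrees at most $g-1$ and $g$. At $E_i$ we have $\sP_1=-\dot E_i\sP$ and $\sQ_1=-\dot E_i\sQ$. So $\sP_1\sQ-\sQ_1\sP$ has $2g+1$ zeros and vanishes identically.

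The zeros of $\sP$ are simple, one in each gap, and $\sQ-x\sP$ changes sign in each gap for every real $x$. A common zero of $\sP$ and $\sQ$ would be a multiple zero of some $\sQ-x\sP$, which would then have $g+2$ zeros. Hence $\sP$ and $\sQ$ are coprime. It follows that $\sP_1=0$ and $\dot E_i=0$.
\end{proof}

For $E\in\Sigma$ and $\zeta=\zeta(E)$ define
\[
\Omega(\zeta)=\omega(E),\qquad F_\zeta=f(\cdot,E)^2,\qquad\mu(\zeta)=\frac1{2Rc^2}\frac{dE}{d\zeta}.
\]
Extend $\Omega$ and $\mu$ as odd functions, and put $F_{-\zeta}(\theta)=F_\zeta(-\theta)$. Let $S_i=S(E_i,\cdot)$.

We fix $\rho>0$ such that $U$, $F_\zeta$ and $S_i$ are bounded in $\|\cdot\|_{8\rho}$, uniformly in $\zeta$ and for parameters near $\cB$. For $U$ this includes complex parameters. From now on $\|\cdot\|=\|\cdot\|_{2\rho}$. Constants $C$ depend only on $V$ and $\cB$, and when they occur as exponents, only on $g$.

The function $\Omega$ is continuous, and $\Omega(\kappa\cdot n)=\nu\cdot n$ for $n\in\cJ$. Between these points, $\Omega-\zeta^3$ is analytic in $(\zeta,\kappa,\nu)$ up to the boundary, and it is analytic in $1/\zeta$ at infinity. So it is bounded there together with its first and second derivatives. Also $|\mu(\zeta)|\le C/\operatorname{dist}(\zeta,\kappa\cdot\cJ)$.

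\subsection{Nonresonant parameters}

Put $H_m(\xi)=\Omega(\xi+\kappa\cdot m)-\Omega(\xi)-\nu\cdot m$. For a large $\tau=\tau(g)$, let $\cD_\gamma$ be the set of $a\in\cB$ that satisfy (N1), and satisfy (N2) and (N3) for each of the two families.
\begin{itemize}
\item[(N1)] $|\mathsf p(\kappa_+,\kappa_-)|\ge\gamma|\mathsf p|^{-\tau}$ for each integer polynomial $\mathsf p\ne0$ of degree at most two. Here $|\mathsf p|$ is the norm of its coefficient vector.
\item[(N2)] $|\nu\cdot m-\Omega(\kappa\cdot m)|\ge\gamma|m|^{-\tau}$ for $m\notin\cJ$.
\item[(N3)] $|H_m(\xi)|+|H_{m'}(\xi)|\ge|m'|^{-\tau}$ for all $\xi\in\R$, $|m|\ge1/\gamma$ and $|m'|\ge|m|^\tau$.
\end{itemize}
Condition (N3) limits the number of simultaneous resonances. The following lemma is proved in Appendix~\ref{app:meas}.

\begin{lemma}\label{meas}
$|\cB\setminus\cD_\gamma|\le C\gamma^c$ for some $c>0$.
\end{lemma}

\subsection{Spectral analysis}

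By (F2), $\phi=\psi_\pm^2$ solves $\phi_t+\phi_{xxx}=6u\phi_x$. Define
\[
\cL(\xi,\sigma)\phi=\big(\sigma+\nu\cdot\sD-(\xi+\kappa\cdot\sD)^3\big)\phi-6U(\xi+\kappa\cdot\sD)\phi .
\]
Then
\begin{equation}\label{eig}
\cL(\xi,\sigma)(e_mF_{\xi+\kappa\cdot m})=d_m\,e_mF_{\xi+\kappa\cdot m},\qquad d_m=\sigma+\nu\cdot m-\Omega(\xi+\kappa\cdot m).
\end{equation}
We expand the constant function in these eigenfunctions. Let
\[
\Phi_m(\xi)=\mu(\xi+\kappa\cdot m)\,\hat F_{\xi+\kappa\cdot m}(-m)\,e_mF_{\xi+\kappa\cdot m}.
\]

\begin{lemma}[Completeness]\label{compl}
For almost every $\xi$ the series $\sum_m\Phi_m(\xi)$ converges absolutely in $\|\cdot\|_{4\rho}$, with sum $1/\xi$. Moreover, if $|\chi|$ and the Lipschitz constant of $\chi:\R\to\R$ are at most $M$, then
\begin{equation}\label{calc}
\Big\|\xi\sum_m\chi(d_m)\Phi_m(\xi)\Big\|_{4\rho}\le CM(1+|\xi|)\sum_{m:\ \chi(d_m)\ne0}e^{-2\rho|m|}.
\end{equation}
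\end{lemma}

\begin{proof}
Put $\Phi(\zeta;\theta,\theta')=\mu(\zeta)F_\zeta(\theta)F_\zeta(-\theta')$. Then $\Phi_m(\xi)$ is $e_m(\theta)$ times the $m$th Fourier coefficient of $\Phi(\xi+\kappa\cdot m;\theta,\theta')$ in $\theta'$.

For small $\eta$ of a fixed sign, the points $\zeta=\eta+\kappa\cdot n$, $n\in\cJ$, lie near the $2g+1$ band edges, one near each. Let $E_i$ be the edge belonging to $n$ and to the sign of $\eta$. By (F2) and (F3),
\[
\Phi(\eta+\kappa\cdot n)=e^{-in\cdot(\theta-\theta')}\frac{\Lambda_n}\eta+O(1),\qquad\Lambda_n=\frac{S_i(\theta)S_i(\theta')}{R'(E_i)}.
\]
Summing the residues of $S(E,\theta)S(E,\theta')/R(E)$ gives $\sum_n\Lambda_n=1$ for either sign of $\eta$. Let $\Phi^s$ be the sum of the displayed singular terms, cut off to $|\eta|<\eta_0$ for a small fixed $\eta_0$. Then $\Phi^r=\Phi-\Phi^s$ is $O(1/(1+|\zeta|))$ in the $8\rho$-norm in both angle variables. Split $\Phi_m=\Phi_m^r+\Phi_m^s$ accordingly.

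For $x>y$ the square of the Green's function is analytic in $E\notin\Sigma$. At infinity it is $O(|E|^{-1}e^{-2(x-y)\operatorname{Im}\sqrt E})$. Near $E_i$ it equals $-\Lambda_n/(4(E-E_i))+O(|E-E_i|^{-1/2})$. By Cauchy's theorem, the integral over $\Sigma$ of its jump is $-\pi i/2$. Change the variable to $\zeta$, and exchange $x$ and $y$ to treat $x<y$. Setting $x=0$, we obtain
\[
\text{p.v.}\!\int_\R e^{-i\zeta y}\,\Phi(\zeta;\theta,\theta+\kappa y)\,d\zeta=-\pi i\operatorname{sgn}y=\text{p.v.}\!\int_\R e^{-i\xi y}\frac{d\xi}\xi ,
\]
where the principal values pair $\zeta$ with $-\zeta$.

Since $\sum_n\Lambda_n=1$, the term $\Phi^s$ contributes exactly the part $|\xi|<\eta_0$ of the last integral. Expand $\Phi^r$ in $\theta'$ and substitute $\zeta=\xi+\kappa\cdot m$. Uniqueness of the Fourier transform on $L^2$ gives $\sum_m\Phi^r_m(\xi)=\mathbf 1_{|\xi|>\eta_0}/\xi$ almost everywhere.

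Now let $\eta_l=\xi+\kappa\cdot l$, and let $\Lambda_{n,l}$ be the $l$th Fourier coefficient of $\Lambda_n$ in $\theta'$. For almost every $\xi$ the numbers $1/|\eta_l|$ grow at most polynomially in $l$. Using $\sum_n\Lambda_n=1$ again, we get for any bounded sequence $c_m$
\[
\sum_mc_m\Phi^s_m(\xi)=\frac{c_0}\xi\mathbf 1_{|\xi|<\eta_0}+\sum_{l:\,|\eta_l|<\eta_0}e_l\sum_{n\in\cJ}\frac{c_{l+n}-c_l}{\eta_l}\Lambda_{n,l}.
\]
The choice $c_m=1$ proves the first claim. For $c_m=\chi(d_m)$ the quotients are bounded by $CM$, because $d_{l+n}-d_l=-H_n(\eta_l)=O(\eta_l)$. Finally, $\|\Phi_m^r\|_{4\rho}$ and $\|e_m\Lambda_{n,m}\|_{4\rho}$ are $O(e^{-4\rho|m|})$. This proves \eqref{calc}.
\end{proof}

\begin{lemma}\label{K1}
Let $\xi,\sigma\in\R$, $0<\delta<1$ and $J\ge1$. Suppose that $|d_m|>\delta$ for $|m|\le J$. Then there is $\phi$ of degree at most $J$ with
\[
\|\phi\|\le C(1+|\xi|)\delta^{-2},\qquad\|\cL(\xi,\sigma)\phi-1\|\le C(1+|\xi|)^2\delta^{-2}e^{-\rho J}.
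\]
\end{lemma}

\begin{proof}
The hypothesis is an open condition on $\xi$, and by compactness the conclusion is a closed one. So we may assume that Lemma~\ref{compl} holds at $\xi$. Let $\chi(d)=d/\max(d^2,\delta^2)$ and $\phi'=\xi\sum\chi(d_m)\Phi_m$. By \eqref{eig},
\[ 1-\cL\phi'=\xi\sum_m(1-d_m\chi(d_m))\Phi_m , \]
and only terms with $|m|>J$ occur. Apply \eqref{calc} to both series and take $\phi=\Pi_J\phi'$. The commutator of $\Pi_J$ with $\cL$ involves only $U(\xi+\kappa\cdot\sD)$, so it contributes at most the stated error.
\end{proof}

The profile $U$ satisfies $\Pi(D^0U-3U^2)=0$, where $D^0$ is the multiplier $\nu\cdot m/\kappa\cdot m-(\kappa\cdot m)^2$. We next invert the linearization $T^0u=\Pi(D^0u-6Uu)$ on even functions.

\begin{lemma}\label{K2}
Let $a\in\cD_\gamma$ and $l\ne0$. There is a real even $u$ with mean zero such that $T^0u=e_l+e_{-l}$ and $\|u\|_{\rho'}\le C(|l|/\gamma)^Ce^{\rho'|l|}$ for $0\le\rho'\le4\rho$.
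\end{lemma}

\begin{proof}
For small $t>0$, a set of $\eta\in(t,2t)$ of positive measure satisfies $|\eta+\kappa\cdot k|\ge t|k|^{-g-1}/C$ for all $k\ne0$. Distinguishing the cases $|\kappa\cdot k|\ge4t$ and $|\kappa\cdot k|<4t$, we get from (N1) that $|\eta+\kappa\cdot k|\ge\gamma|k|^{-C}/C$, uniformly in $t$. Let $\eta\downarrow0$ through such values, chosen so that Lemma~\ref{compl} holds at $\xi=\eta\pm\kappa\cdot l$. With $\phi_m=e_mF_{\eta+\kappa\cdot m}$, that lemma gives
\[
e_l+e_{-l}=\sum_m\beta_m\phi_m,\qquad\beta_m=\mu(\eta+\kappa\cdot m)\big[(\eta+\kappa\cdot l)\hat\phi_m(l)+(\eta-\kappa\cdot l)\hat\phi_m(-l)\big].
\]
For $m\notin\cJ$ we have $|\beta_m|\le C(|m||l|/\gamma)^C(e^{-8\rho|m-l|}+e^{-8\rho|m+l|})$. For $m\in\cJ$, the function $\phi_m$ is a multiple of the even function $S_i$ up to $O(\eta)$. The bracket is then $O(\eta)$, so $|\beta_m|\le C$. Passing to the limit along a subsequence, we obtain
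\[ e_l+e_{-l}=\sum_{m\notin\cJ}\beta_me_mF_{\kappa\cdot m}+\sum_i\beta'_iS_i \]
with the same bounds.

It remains to solve for each term. By \eqref{eig} at $\xi=\sigma=0$,
\[ T^0(\kappa\cdot\sD)(e_mF_{\kappa\cdot m})=d_m\Pi(e_mF_{\kappa\cdot m}), \]
and (N2) bounds $1/d_m$. Differentiating the equation for $U$ in $\nu$ and using (F3), we get
\[ T^0\big(-b(E_i)\cdot\partial_\nu U\big)=(\kappa\cdot\sD)^{-1}\big(b(E_i)\cdot\sD\big)U=\Pi S_i . \]
Add these solutions, and take the even and real part.
\end{proof}

\section{Existence and shape near the continuum limit}

The proof of Theorem~\ref{main} has three ingredients:
\begin{itemize}
\item[(i)] an approximate solution and a first supply of columns, obtained from Section~\ref{sec:kdv};
\item[(ii)] Cartan's estimate, which produces columns with exponentially small error;
\item[(iii)] a semi-algebraic lemma, which keeps resonances sparse at all later scales.
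\end{itemize}

Put $\lambda=\tau+3g+4$ and $\beta=\lambda^{-10}$. To a scale $L$ we associate
\[ K=L^\beta,\qquad K_i=K^{\lambda^i}\quad(0\le i\le10), \]
and the ten \emph{annuli} $K_i<|m|\le K_{i+1}$. Let
\[
X=\eps^{-1/200},\qquad J=(\log\eps)^2,\qquad L_n=\eps^{-bQ^{n-1}},\qquad\rho_n=\rho(1+2^{-n-1})\qquad(n\ge0).
\]
Here $b=b(g)>0$ is so small that every power $L_1^C$ occurring below is at most $X^{1/100}$. The constant $Q$ is large, depending on $g$ and $p$. We assume $1/\gamma\le L_0^\beta$, and $\eps$ is always small in terms of these constants.

Fix $a^*\in\cD_\gamma$. Let $\cC$ be the cube of side $4\eps^2$ centred at $a^*$, and let $\cU$ be the complex ball $|a-a^*|<X^{-1/6}$. For the polynomials used below, whose coefficients are at most $L_1^C$, condition (N1) holds on $\cU$ with $\gamma/2$ in place of $\gamma$. In particular their values have modulus at least $X^{-1/100}$.

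\subsection{An approximate solution}

\begin{lemma}\label{approx}
Let $L=L_1^3$. The following objects are analytic in $a\in\cU$ and real for real $a$.
\begin{itemize}
\item[(a)] There is a linear map $G$, from even polynomials of mean zero and degree at most $L$ to even polynomials of degree at most $4L$, such that for $0\le\rho'\le2\rho$
\begin{gather*}
\|s^2Gf\|_{\rho'}\le C\sum_m(|m|/\gamma)^C|\hat f(m)|e^{\rho'|m|},\qquad\|Gf\|_{\rho'}\le X\|f\|_{\rho'},\\
\|\Pi(P-6U_as^2)Gf-f\|_{\rho'}\le X^{-1/8}\|f\|_{\rho'}.
\end{gather*}
\item[(b)] There is an even polynomial $h_1$ of degree at most $4L$ such that, with $W_1=N'(s^2h_1)$,
\[
\|s^2h_1-U_a\|_\rho\le C\gamma^{-C}\eps^2,\qquad\|s^2h_1-U_a\|+\|W_1-6U_a\|\le\eps,\qquad\|\cF(h_1)\|_{\rho_0}\le e^{-L_1^2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $0<|m|\le4L$. Lemma~\ref{symb} and (N1) give $|s(Am)|\ge L^{-C}$. They also give $D=D^0_\pm+O(\eps^2(|m|/\gamma)^C)$ on pure modes, and $1/D=O(\eps^2(|m|/\gamma)^C)$ on mixed modes.

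(a) Split $f=f_++f_-+f_{\rm mix}$. Solve $T^0_\pm u_\pm^*=f_\pm$ at $a^*$ by Lemma~\ref{K2}, and put $u_\pm=\Pi_{2L}u^*_\pm$. Define $Gf$, with mean zero, by
\[
s^2Gf=u_++u_-+D^{-1}\big(f_{\rm mix}+6\Pi_{4L}(U_-u_++U_+u_-)\big).
\]
Lemma~\ref{K2} with $\rho'+2\rho$ shows that the truncations cost $L^Ce^{-\rho L}\|f\|_{\rho'}$. The remaining errors are at most $L^C(X^{-1/6}+\eps^2)\|f\|_{\rho'}$.

(b) Define $h^0$ by $s^2h^0=\Pi_LU_a+6D^{-1}\Pi_L(U_+U_-)$. Then $\|\cF(h^0)\|\le C\gamma^{-C}\eps^2$. By (a), the map $f\mapsto f-\Pi_L\cF(h^0+Gf)$ is a contraction of the ball of radius $2\|\cF(h^0)\|$. Let $h_1=h^0+Gf$ with $f$ its fixed point. The first two estimates follow from (a). The function $\cF(h_1)$ has norm at most one and no modes with $|m|\le L$, which gives the third.
\end{proof}

We put $h_0=h_1$ and $W_0=W_1$. Until Section~\ref{sec:proof}, $T(z)$ is formed with $W_1$.

\subsection{Columns at low and high frequency}

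Let $d_\pm(z)=\sigma_\pm(z)-\Omega_\pm(\pm\xi)$.

\begin{lemma}\label{cols}
Let $a\in\cU$ and $z=(\xi,w)$ be real. In each of the following cases there is a column $v$ at $z$ of degree at most $2J$, with $\|v\|\le\eps^{-3}$ and $\|T(z)v-1\|\le1/4$.
\begin{itemize}
\item[(a)] $|\xi|\le2X$, $X^{-8}\le\delta\le X^{-1}$, and $|d_\pm(z+Am)|>\delta$ for both signs and all $|m|\le J$. If moreover $\delta=X^{-1}$ and $|\xi+\xi_m|\ge X^{-1}$ for $|m|\le J$, then $(|w|+X^2)\|v\|\le CX^6$.
\item[(b)] $X/2\le|\xi|\le\pi/\eps$, $X^{-1/2}\le\delta\le1$, and $|D(z)|>\delta$. In this case $|s|(|s|+|w|)\|v\|\le C/\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $Y=\eps^{-1/4}$. If both $|\sigma_\pm|\ge Y$, Lemma~\ref{symb}(b) gives $|P|\ge Y(|\xi|+|w|)/4$. Then $v=1/P(z)$ has error $O(X/Y)$ and satisfies the stated bounds.

Otherwise we may assume, by symmetry, that $|\sigma_+|<Y$. Lemma~\ref{K1} at $(\xi,\sigma_+)$ gives a polynomial $\phi(\theta_+)$ with $\|\phi\|\le CX\delta^{-2}\le CX^{17}$. For a mode $m=(m_+,0)$ of $\phi$, let $\xi',w',\sigma',P'$ be the values of $\xi,w,\sigma_+,P$ at $z+Am$. We define $v^1$ mode by mode.

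If $|\xi'|\ge\eps^{1/2}$, put $\hat v^1(m)=\hat\phi(m)/\xi'$. By Lemma~\ref{symb}(a), $P'/\xi'=\sigma'-\xi'^3+O(\eps)$, and $s^2/\xi'=\xi'+O(\eps)$.

If $|\xi'|<\eps^{1/2}$, the hypothesis gives $|\sigma_\pm(z+Am)|\ge\delta/2$. Hence $|P'|\ge\delta(|\xi'|+|w'|)/8\ge\eps^2\delta^2/C$. Put $\hat v^1(m)=(\sigma'-\xi'^3)\hat\phi(m)/P'$. Then both $s^2\hat v^1(m)$ and $\xi'\hat\phi(m)$ are $O(\eps^{1/2}Y\delta^{-1}|\hat\phi(m)|)$.

Let $y$ be the part of $(\xi+\kappa_+\cdot\sD)\phi$ on the modes of the first kind. We have shown that
\[ \|T(z)v^1-1+6U_-y\|\le C\eps^{1/4}X^{25}=C\eps^{1/8}. \]
On each mode of $\Pi_{2J}(U_-y)$ we have $m_-\ne0$ and $|\xi+\kappa_+\cdot m_+|\ge\eps^{1/2}$. So both $|\sigma_\pm(z+Am)|\ge\eps^{-3/2}$ there, by Lemma~\ref{symb}(c). By Lemma~\ref{symb}(b), $|P|\ge1$ and $s^2/|P|\le C\eps X$ on these modes. Therefore $v=v^1+6P_z^{-1}\Pi_{2J}(U_-y)$ is the required column. Under the additional hypothesis all modes are of the first kind, $\|v\|\le CX^4$ and $|w|\le3X$.

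(b) If $|D(z)|\ge X^{1/2}$, take $v=1/P(z)$. The bound follows by treating $|w|\le2|s|$ and $|w|>2|s|$ separately.

Otherwise we may assume $\xi,w>0$, since we can replace $z$ by $-z$ and exchange the two families. Put $y=s-w$, so that $D=12\eps^{-2}y(s+w)/s^2$ and $y(z)=O(\eps^2sX^{1/2})$. With $c=\cos(\eps\xi/2)$, Taylor's formula gives for $|m|\le2L_1$
\begin{equation}\label{hf}
y(z+Am)-y(z)=-(1-c)\,\kappa_+\cdot m_+-(1+c)\,\kappa_-\cdot m_-+O(\eps^2s|m|^2).
\end{equation}
Here $1\pm c\ge\eps^2s^2/8$ and $s\ge X/4$. Hence $|D(z+Am)|\ge X^{3/4}$ for pure $m$. Since $U_a$ has only pure modes, the column defined by
\[ s_z^2v=D(z)^{-1}\big(1+6D_z^{-1}\Pi_JU_a\big) \]
has error at most $C\delta^{-1}(\eps+X^{-3/4})$, and it satisfies the stated bound.
\end{proof}

\subsection{Cartan's estimate and the first two scales}

We use Cartan's estimate in the following form \cite[Lecture 11]{Le}. Let $M\ge2$ and $H\ge1$. Suppose that $\Delta$ is analytic in $|t|\le20$, that $|\Delta|\le M$ there, and that $|\Delta(t_1)|\ge1/M$ for some $t_1\in[-1,1]$. Then $|\Delta|\ge M^{-CH}$ on $[-1,1]$ outside a set of measure $e^{-H}$.

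\begin{lemma}\label{cartan}
Let $L$ be large, $0\le i\le9$ and $\rho\le\rho'\le2\rho$. Let $T_t$ be operators of the form \eqref{Tz} that depend analytically on $|t|\le20$. For $|m|\le K_{i+1}/2$ let $v_m$ be independent of $t$, of degree at most $K$, with $\|v_m\|_{\rho'}\le e^K$. Suppose that the $\rho'$-norms of $R_m(t)=e_{-m}T_t(e_mv_m)-1$ are
\begin{itemize}
\item[(i)] at most $e^{3K}$ for all $m$ and $t$;
\item[(ii)] at most $1/2$ for $|m|>2K_i$ and all $t$;
\item[(iii)] at most $1/2$ for all $m$ at one point $t_1\in[-1,1]$.
\end{itemize}
Then for each $t\in[-1,1]$ outside a set of measure $e^{-2K}$ there is $v$ of degree at most $L$ with $\|v\|_{\rho'}\le e^L$ and $\|T_tv-1\|_{\rho'-1/K}\le e^{-K}$.
\end{lemma}

\begin{proof}
Let $\Pi'=\Pi_{K_{i+1}/2}$ and $\Pi''=\Pi_{2K_i}$. The rank of $\Pi''$ is $d\le CK_i^g$. Define $\mathsf Re_m=e_mR_m$. On the range of $\Pi'$ put
\[
B=I+\Pi'\mathsf R,\qquad B_0=I+\Pi'\mathsf R(I-\Pi''),\qquad\mathsf Y=B_0^{-1}\Pi'\mathsf R\Pi''.
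\]
In a weighted $\ell^1$ space the operator norm is the largest relative norm of a column. So $\|B_0^{-1}\|\le2$ and $\|\mathsf Y\|\le2e^{3K}$, and $B=B_0(I+\mathsf Y)$.

Let $\mathsf Z=I+\Pi''\mathsf Y$, acting on the range of $\Pi''$. Then $|\det\mathsf Z|\le e^{4Kd}$. At $t_1$ we have $\|\mathsf Z^{-1}\|\le\|B^{-1}B_0\|\le3$, and so $|\det\mathsf Z|\ge3^{-d}$. Apply Cartan's estimate with $H=2K$, Cramer's rule, and the identity $(I+\mathsf Y)^{-1}=I-\mathsf Y\mathsf Z^{-1}\Pi''$. This gives $\|B^{-1}\|\le\exp(CK^2d)$ outside a set of measure $e^{-2K}$.

Put $f=B^{-1}1$ and $v=\sum\hat f(m)e_mv_m$. Then $T_tv-1=(I-\Pi')\mathsf Rf$. Its norm with weight $\rho'-1/K$ is at most $\exp(CK^2d-K_{i+1}/(2K))\le e^{-K}$.
\end{proof}

Given $h_n$ and $W_n=N'(s^2h_n)$, we call $z$ \emph{$n$-good} if there is a column $v$ at $z$, for $W=W_n$, with
\[
\deg v\le L_n,\qquad\|v\|_{\rho_n}\le e^{L_n},\qquad\|T(z)v-1\|_{\rho_n}\le\exp(-L_n^\beta).
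\]
Put $M_0=L_2^\beta$ and $M_{j+1}=\exp(L_j^{\beta/2})$ for $j\ge0$.

\begin{lemma}\label{start}
\begin{itemize}
\item[(a)] Let $n\in\{0,1\}$ and $a\in\cC$. Then
\begin{equation}\label{ldt}
\big|\{w:\ |w|\le3/\eps,\ (\xi,w)\text{ is not $n$-good}\}\big|\le\exp(-L_n^\beta)\quad\text{for every }\xi .
\end{equation}
\item[(b)] Let $L_1^3<|\ell|\le M_0$. The set of $a\in\cC$ for which $A\ell$ is not $0$-good has measure at most $\exp(-L_0^\beta)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L=L_n$, $a\in\cC$, and $z=(\xi,w)$ with $|\xi|\le\pi/\eps$ and $|w|\le M_0^2$. Let $e\in\R^g$ satisfy $|e|\le L_1^{-3}$ and $|e||s(z)|\le C$. Consider the line
\[ a(t)=(\kappa,\nu+te),\qquad z(t)=(\xi,w-\eps^2t/24). \]
Put $r=X^{-7}$ if $|\xi|\le X$, and $r=|s(z)|X^{-1/5}$ otherwise. Then $a(t)\in\cU$ for $|t|\le20r$. We claim that $z(t)$ is $n$-good for $a(t)$ for all $t\in[-r,r]$ outside a set of measure $re^{-2K}$.

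The claim with $e=0$ gives (a), by covering the range of $w$. For (b) take $z=A\ell$, reduced modulo the period, and $e=\ell/|\ell|^2$. Then $z(t)=A(t)\ell$ and $r|e|\le C$. Cover each line in $\cC$ parallel to $(0,\ell)$ by such intervals, and use Fubini's theorem.

To prove the claim we check the hypotheses of Lemma~\ref{cartan}, with $t$ rescaled by $r$. Hypothesis (i) is automatic, because all quantities are bounded by powers of $1/\eps$. For (ii) we use the following observation. Let $v$ be a column of degree at most $2J$ at a point $z+Am=(\xi',w')$, with $|m|\le L$. When we move along the complex line, its error changes by at most
\begin{equation}\label{stab}
C|t|(|w'|+J)\|v\|+C(|te|+\eps)\|s^2_{z+Am}v\| .
\end{equation}

\emph{Low frequencies: $|\xi|\le X$.} Call a site $|m|\le L$ resonant if $|d_+(z+Am)|\le1/X$, or $|d_-(z+Am)|\le1/X$, or $|\xi+\xi_m|<1/X$. By (N1) there is at most one site of the third kind. At sites of the first kind $|\sigma_+|\le CX^3$, so by Lemma~\ref{symb}(c) they all have the same component $m_-$.

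Suppose that sites of the first kind occur in five annuli. Choose sites $m_1,m_2,m_3$ in the first, third and fifth of these. Then $m=m_2-m_1$ and $m'=m_3-m_1$ lie in $\Z^{g_+}$, with $|m|\ge K\ge1/\gamma$ and $|m|^\tau\le|m'|\le2L$. At $\xi+\xi_{m_1}$ we have $|H_m|+|H_{m'}|\le4/X$. Replacing $a$ by $a^*$ changes this sum by $O(\eps)$. This contradicts (N3). The same argument applies to sites of the second kind.

Hence resonant sites occupy at most nine annuli, and some annulus $K_i<|m|\le K_{i+1}$ contains none. For $2K_i<|m|\le K_{i+1}/2$ take the columns of Lemma~\ref{cols}(a) with $\delta=1/X$. For them \eqref{stab} is $O(1/X)$, which gives (ii).

Each function $t\mapsto d_\pm(z(t)+A(t)m)$ has derivative $1+O(L|e|)$. Since $CL^gX^{-8}<r$, there is $t_1\in[-r,r]$ at which all of them exceed $X^{-8}$ in modulus. For $|m|\le2K_i$ take the columns of Lemma~\ref{cols}(a) at $t_1$. This gives (iii).

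\emph{High frequencies: $|\xi|>X$.} Now call $|m|\le L$ resonant if $|D(z+Am)|\le X^{-1/10}$. We show that there are at most two resonant sites. Otherwise, after a shift and the symmetries used in Lemma~\ref{cols}(b), we have $y=O(\eps^2sX^{-1/10})$ at three distinct points $z'$, $z'+Am$ and $z'+Am'$. By \eqref{hf}, both $m$ and $m'$ are mixed. Eliminating $1-c$ from the two relations \eqref{hf} gives
\[
(\kappa_+\cdot m'_+)(\kappa_-\cdot m_-)-(\kappa_+\cdot m_+)(\kappa_-\cdot m'_-)=O(\eps L^3).
\]
By (N1) this polynomial in $\kappa$ vanishes identically. Hence $m'=x_0m$, where $|x_0|$ and $|x_0-1|$ lie between $1/(2L)$ and $2L$. The function $x\mapsto y(z'+xAm)$ has second derivative $-\eps^2s\xi_m^2/4$, of modulus at least $\eps^2sX^{-1/50}/C$. But its second divided difference at $0,1,x_0$ is $O(L^2\eps^2sX^{-1/10})$. This is a contradiction.

So again some annulus is free of resonant sites. There we take the columns of Lemma~\ref{cols}(b) with $\delta=X^{-1/10}$. For them \eqref{stab} is $O(X^{-1/10})$, which gives (ii). For each $m$, the inequality $|D(z(t)+A(t)m)|\le X^{-1/2}$ holds on a set of $t$ of measure at most $C|s|X^{-1/2}$. Since $CL^g|s|X^{-1/2}<r$, Lemma~\ref{cols}(b) with $\delta=X^{-1/2}$ gives (iii).
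\end{proof}

\subsection{Elimination of parameters}

A semi-algebraic set has \emph{complexity} at most $B$, where $B\ge2$, if it is described by at most $B$ polynomials of degree at most $B$. The next lemma is a variant of \cite[Lemma 9.9]{B1} and of the elimination lemma in \cite{B2}. It is proved in Appendix~\ref{app:sa}.

\begin{lemma}\label{elim}
Let $Z$ be a semi-algebraic set of complexity at most $B$. Its elements are pairs $(A,z)$, where $A$ is a real $2\times g$ matrix of norm at most one and $z\in[-\pi,\pi]\times[-3,3]$. Suppose that each fibre $Z_A$ has area at most $\eta<1$. Read the first coordinate of $z$ modulo $2\pi$.
\begin{itemize}
\item[(a)] The set of $A$ such that $A\ell\in Z_A$ for some $M\le|\ell|\le M'$ has measure at most $B^C(M^{-1}+M'^g\eta^{1/3})$.
\item[(b)] Let $K$ be large. Outside a set of $A$ of measure $B^C(K^{-1}+K^C\eta^{1/18})$, for every $z$ there is $i\in\{0,2,4\}$ such that $z+Am\notin Z_A$ whenever $K_i<|m|\le K_{i+1}$.
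\end{itemize}
\end{lemma}

We apply this to $\eps A$ and $\eps z$. The linear map $a\mapsto\eps A$ has Jacobian a constant times $\eps^{4g}$.

\subsection{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $r_0=r_1=4\eps^2$. For $n\ge2$ let $r_n$ be a dyadic fraction of $r_1$ between $\frac12\exp(-L_{n-2}^2)$ and $\exp(-L_{n-2}^2)$. We construct nested families of half-open dyadic cubes of side $r_n$ in $\cC$, and decreasing subsets $\cG_n$ of their unions, with the following properties.
\begin{itemize}
\item[(I1)] To each cube belongs an even polynomial $h_n(a)$ of degree at most $4L_n^3$. It is analytic on the concentric complex polydisc of radius $10r_n$ and real for real $a$. On this polydisc,
\[ \|\cF(h_n)\|_{\rho_n}\le e^{-L_n^2},\qquad\|h_n-h_{n-1}\|_{\rho_{n-1}}\le e^{-L_{n-1}^2/2}. \]
\item[(I2)] Estimate \eqref{ldt} holds for $a\in\cG_n$.
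\end{itemize}
For $n=0,1$ we take the single cube $\cG_n=\cC$ and use Lemmas~\ref{approx} and \ref{start}(a). Suppose that the construction has reached stage $n\ge1$.

\emph{Step 1: a semi-algebraic description of the bad points.} Let $j\le n-1$ and $L=L_j$. Consider $\Pi_{L^2}T(z)\Pi_L$, formed with $W_j$, as a matrix on $\ell^2$ with weight $e^{\rho_j|m|}$. On each cube of stage $j$, and for $|\eps\xi|\le\pi$, $|\eps w|\le3$, Taylor expansion approximates it within $e^{-3L}$ by a real matrix $\mathsf B$. The entries of $\mathsf B$ are polynomials in $(a,z)$ of degree at most $L^C$. The quantity
\[
\mathcal E=\min_v\big(|\mathsf Bv-1|^2+e^{-4L}|v|^2\big)=\big\langle(I+e^{4L}\mathsf B\mathsf B^{T})^{-1}1,1\big\rangle
\]
is then a rational function of degree at most $L^C$. Let $Z_j=\{\mathcal E\ge\exp(-L^\beta)\}$.

No point of $Z_j$ is $j$-good. Conversely, at a point outside $Z_j$ the minimizer is a column with
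\begin{equation}\label{outZ}
\deg v\le L_j,\qquad\|v\|_{\rho_j}\le e^{3L_j},\qquad\|T(z)v-1\|_{\rho_{j+1}}\le1/8 .
\end{equation}
Here the loss from $\rho_j$ to $\rho_{j+1}$ absorbs the modes beyond $L^2$. By (I1), $\|W_k-W_j\|_{\rho_{k-1}}\le\eps^{-C}e^{-L_j^2/2}$ for $k>j$. So these columns, and those at $j$-good points, have error at most $1/4$ for all later $W_k$, in the norms available at that stage.

Delete from $Z_j$ every point that lies on a segment in $Z_j$, parallel to the $w$-axis, of length greater than $\exp(-L_j^\beta)$. By (I2) this does not change the fibres over $\cG_j$. The resulting set has complexity $B_j\le(L_j\cdot\#\text{cubes})^C$, and all its fibres have area at most $B_j^C\exp(-L_j^\beta)$. There is one cube for $j\le1$, and there are at most $\exp(CL_{j-2}^2)$ cubes for $j\ge2$. For large $Q$ it follows that $B_j^C\le M_j^{1/2}$, for each fixed exponent $C$ that we need.

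\emph{Step 2: removal of parameters.} Let $K=L_{n+1}^\beta$, and choose $j$ with $M_j\le K<M_{j+1}$. Since $L_{n+1}^3<M_n$, we have $j\le n-1$. Also $L_{j+1}\le M_j\le K$. We obtain $\cG_{n+1}$ by removing from $\cG_n$:
\begin{itemize}
\item if $n=1$, the exceptional sets of Lemma~\ref{start}(b);
\item those $a$ with $(a,A\ell)\in Z_{n-1}$ for some $M_{n-1}<|\ell|\le M_n$;
\item the exceptional set of Lemma~\ref{elim}(b) for $Z_j$ and $K$.
\end{itemize}
By Lemma~\ref{elim}, the last two sets have measure at most $C\eps^{-4g}(M_{n-1}^{-1/2}+K^{-1/2})$. Summing over all stages gives
\begin{equation}\label{total}
\Big|\cC\setminus\bigcap_n\cG_n\Big|\le C\eps^{-4g}M_0^{-1/2}=C\eps^{b\beta Q/2-4g}.
\end{equation}

\emph{Step 3: the Newton step.} Keep those cubes of side $r_{n+1}$ that contain a point $a_0\in\cG_{n+1}$. For such a point we define a map $G$ on the functions $e_\ell+e_{-\ell}$ with $0<|\ell|\le L_{n+1}^3$.

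For $|\ell|\le L_1^3$ use the map of Lemma~\ref{approx}(a) at $a_0$. For larger $|\ell|$, Step 2 provides a column $v$ at $A\ell$. It is either trivial, or comes from Lemma~\ref{start}(b), or is given by \eqref{outZ} at a stage at most $n-1$. We may take its coefficients real. Let $G(e_\ell+e_{-\ell})$ be the sum of $e_\ell v$ and its reflection under $\theta\mapsto-\theta$.

Then $\|G\|\le e^{3L_{n-1}}$ and $\|D\cF(h_n)G-I\|\le1/4$ at $a_0$, in every norm $\|\cdot\|_{\rho'}$ with $0\le\rho'\le\rho_n$. Keep $G$ fixed as $a$ varies in the new polydisc. By Cauchy's estimate the last bound changes by at most
\[ \eps^{-C}L_{n+1}^Ce^{3L_{n-1}}r_{n+1}/r_n\le1/20 . \]
Therefore $f\mapsto f-\Pi_{L_{n+1}^3}\cF(h_n+Gf)$ is a contraction of the ball $\|f\|_{\rho_n}\le2e^{-L_n^2}$. Let $h_{n+1}=h_n+Gf$ with $f$ the fixed point, which is analytic in $a$. The function $\cF(h_{n+1})$ has $\rho_n$-norm at most one and no modes with $|m|\le L_{n+1}^3$. This proves (I1) at stage $n+1$.

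\emph{Step 4: the next scale.} Let $a\in\cG_{n+1}$ and $z=(\xi,w)$ with $|w|\le3/\eps$. Take $K$ and $j$ as in Step 2, and put $r=e^{-4L_j}$. We apply Lemma~\ref{cartan} with $L=L_{n+1}$ and $\rho'=\rho_n$ to $T_t=T(\xi,w+rt)$, formed with $W_{n+1}$.

By Step 2 there is $i\le4$ such that $(a,z+Am)\notin Z_j$ for $K_i<|m|\le K_{i+1}$. On this annulus we use the columns \eqref{outZ} or the trivial ones. By the choice of $r$, their errors stay below $1/2$ for $|t|\le20$. This gives (ii).

Since $K<M_{j+1}$, we have $CK_4^g\exp(-L_{j+1}^\beta)<r$. So, by (I2) at stage $j+1\le n$, there is $t_1\in[-1,1]$ at which each point $(\xi,w+rt_1)+Am$ with $|m|\le2K_i$ is $(j+1)$-good or has a trivial column. This gives (iii). The bounds on degrees and norms, and hypothesis (i), follow from $L_{j+1}\le K$.

Since $\rho_n-1/K\ge\rho_{n+1}$, the lemma gives $(n+1)$-good points outside a set of $t$ of measure $e^{-2K}$. Covering $|w|\le3/\eps$ proves (I2) at stage $n+1$.

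\emph{Step 5: existence and shape.} For $a\in\bigcap\cG_n$ the $h_n$ converge in $\|\cdot\|_\rho$ to a solution $h$ of \eqref{Feq}. Then $u=s^2h$ is a wave profile, and it satisfies (b) by Lemma~\ref{approx}(b) and (I1). The $\eps^2$-neighbourhood of $\cD_\gamma$ is covered by $C\eps^{-4g}$ cubes $\cC$. By \eqref{total}, the exceptional set has measure at most $\eps^p$ once $b\beta Q/2>p+8g$. We take $\alpha\le b\beta/Q$ so small that (b) implies the bound in (a).

\emph{Step 6: local uniqueness.} Let $\tilde u$ be a second profile as in (a), and put $y=\tilde u-u$. By \eqref{prof}, $Py=s^2(\overline Wy)$, where $\overline W=\int_0^1N'(u+xy)\,dx$. Hence $\int y\,(P-\overline Ws^2)v\,d\theta=0$ for every polynomial $v$. Also $\|\overline W-N'(u)\|_0\le C\|y\|_0$.

Say that $M$ is \emph{admissible} if there is $G$ such that $\|\Pi(P-\overline Ws^2)Gf-f\|_0\le\frac12\|f\|_0$ for all even $f$ of mean zero and degree at most $M$. In that case the choice $v=G(e_\ell+e_{-\ell})$ gives $|\hat y(\ell)|\le\frac12\sup|\hat y|$ for $|\ell|\le M$. So the supremum is attained outside this ball. For $M$ larger than a constant we conclude that
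\begin{equation}\label{boot}
\|y\|_0\le e^{-\rho M/2}.
\end{equation}

By Lemma~\ref{approx}(a), a number $M\le L_1^3$ is admissible provided that $C(M/\gamma)^C\|y\|_0\le1/4$. This holds for $M$ equal to a large constant times $1/\gamma$, if the constant in statement (a) of the theorem is large enough. Then \eqref{boot} allows us to raise $M$ in unit steps up to $L_1^3$. Finally, by Step 3, estimate \eqref{boot} for $M=L_n^3$ makes $L_{n+1}^3$ admissible. Hence $y=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) Take $p=4g+1$ and $\gamma=\eps^\alpha$, with $\alpha$ so small that $\gamma^{-C}\eps^2\le\eps$. By the measure bound, $\cD_\gamma$ has a point within $C\gamma^{c/(2g)}$ of $a$. The $\eps^2$-ball about that point meets $\cB$ in measure greater than $\eps^p$, so it contains a parameter to which the theorem applies.

(b) Almost every $a$ lies in some $\cD_\gamma$. Let $\mathcal S$ be the set of pairs $(a',\eps)$ that have a profile satisfying Theorem~\ref{main}(b). By compactness, $\mathcal S$ is closed in $\cB\times(0,\eps_1]$ for small $\eps_1$. Let $a_\eps$ be a point nearest to $a$ with $(a_\eps,\eps)\in\mathcal S$. The theorem gives $|a_\eps-a|=O(\eps^{p/(2g)})$ for every $p>4g$.

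(c) By Fubini's theorem, the complement of $\mathcal S$ in $\cD_\gamma\times(0,2^{-k})$ has measure at most $2^{-kp}$ for large $k$. By Markov's inequality and the Borel--Cantelli lemma, for almost every $a\in\cD_\gamma$ its section at $a$ has measure at most $2^{-kp/2}$ for all large $k$. Since $p$ is arbitrary, this proves (c).
\end{proof}

\appendix

\section{Measure of the resonant parameters}\label{app:meas}

\begin{proof}[Proof of Lemma~\ref{meas}]
We may assume that $\gamma$ is small. For a nonzero integer polynomial of degree at most two, the set $\{|\mathsf p|<\delta\}$ in $\cB$ has measure at most $C\delta^{1/2}$. This handles (N1).

\emph{Condition (N2).} For large $|m|$, the derivative of $\nu\cdot m-\Omega(\kappa\cdot m)$ in $\nu$ in the direction of $m$ is at least $|m|/2$. These $m$ therefore exclude measure $O(\gamma)$.

For each of the finitely many other $m\notin\cJ$, the hyperplanes $\kappa\cdot(m-n)=0$, $n\in\cJ$, cut the ball into pieces. On each piece the function is analytic up to the boundary. Suppose it vanishes identically on a piece. Then we use the small-amplitude argument, as in \cite{Ku}. By (F4) we can continue the identity analytically to slits of arbitrarily small height. In the limit, $\sum m_j\kappa_j^3=(\kappa\cdot m)^3$ on an open set of $\kappa$, which forces $m\in\cJ$. So the function does not vanish identically, and by the \L ojasiewicz inequality its $\gamma$-sublevel set has measure $O(\gamma^c)$.

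\emph{Condition (N3).} Write $k=|m|$ and $k'=|m'|$. After removing measure $O(\gamma)$, we may fix $\kappa$ with $|\kappa\cdot m|\ge k^{-g-1}$ for $k\ge1/\gamma$. We now vary $\nu$.

If $|H_m(\xi)|\le1$, then $|(\xi+\kappa\cdot m)^3-\xi^3|\le Ck$. This implies $|\kappa\cdot m|\le Ck^{1/3}$ and $|\xi|\le k^{g+1}$. This range of $\xi$ splits into boundedly many intervals, independent of $\nu$, on which $H_m$ is smooth with second derivatives $O(k)$. Also $\partial_\nu H_m=-m+O(1)$.

Let $\varrho=k^{-2g-2}$. Call $\nu$ \emph{degenerate} for $m$ if $|H_m|\le\varrho^2$ and $|\partial_\xi H_m|\le\varrho$ at some $\xi$; one-sided derivatives are allowed. Divide the intervals into $Ck^{g+1}/\varrho$ pieces of length at most $\varrho$. For degenerate $\nu$ we have $|H_m|\le Ck\varrho^2$ at the midpoint of one piece. For each piece, this confines $\nu$ to a set of measure $C\varrho^2$. So the degenerate $\nu$ have measure at most $Ck^{-g-1}$, and the sum over $k\ge1/\gamma$ is $O(\gamma)$.

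Now fix $m,m'$ with $k'\ge k^\tau$, and put $\delta=k'^{-\tau}$. Consider a line in $\nu$-space parallel to $m'$. Divide the product of this line and the range of $\xi$ into at most $k'$ cells of side at most $\varrho^2$, on which $H_m$ is smooth. Suppose that two points of one cell violate (N3), and that their values of $\nu$ are not degenerate for $m$. Then $|\partial_\xi H_m|\ge\varrho/2$ on the cell, so their differences satisfy
\[ |\Delta\xi|\le C\varrho^{-1}(\delta+k|\Delta\nu|). \]
On the cell, $H_{m'}$ is Lipschitz in $\xi$ with constant $Ck'^{2/3}$. Hence
\[ k'|\Delta\nu|\le C\delta+Ck'^{2/3}|\Delta\xi| . \]
For large $\tau$ these two inequalities give $|\Delta\nu|\le\delta$. So the pair $m,m'$ excludes measure at most $Ck'^{1-\tau}$. The sum over all pairs is $O(\gamma)$.
\end{proof}

\section{Semi-algebraic sets}\label{app:sa}

We use the following standard facts, valid in a fixed dimension \cite{BPR,YC}. A set defined from sets of complexity $B$ by a fixed first-order formula has complexity at most $B^C$ and at most $B^C$ connected components. A semi-algebraic set has the same measure as its closure. A semi-algebraic function is $C^1$ off a set of lower dimension, and on each line it is monotone on at most $B^C$ pieces. The boundary of a planar set of bounded diameter and complexity $B$ is covered by $B^C/\delta$ discs of radius $\delta\le1$.

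\begin{lemma}\label{steep}
Let $\cY\subset\R^d\times\R^2$ be a semi-algebraic set of bounded diameter, complexity at most $B$ and measure at most $\eta<1$. For $0<\varsigma<1$ there is a semi-algebraic set $\cX\subset\R^d$, of complexity at most $B^C$ and measure at most $B^C(\varsigma+\eta^{1/3})$, with the following property. For every affine map $x:\R^2\to\R^d$ with Lipschitz constant at most $\varsigma$,
\[ \big|\{y:(x(y),y)\in\cY,\ x(y)\notin\cX\}\big|\le B^C\eta^{1/3}. \]
\end{lemma}

\begin{proof}
We may assume that $\cY$ is closed. Put $\delta=\eta^{1/3}$. Let $\cX$ be the set of $x$ for which there are $y$ and a matrix $M$ with $\|M\|\le\varsigma$ such that $(x+Mv,y+v)\in\cY$ for all $|v|\le\delta$. Every point of the set in the conclusion lies within $\delta$ of the boundary of $\{y:(x(y),y)\in\cY\}$. This gives the stated bound.

To estimate $|\cX|$, choose $(y(x),M(x))$ lexicographically minimal. These are bounded semi-algebraic functions of complexity $B^C$. By piecewise monotonicity, the integrals of $|Dy|$ and $|DM|$ over $\cX$ are at most $B^C$. So there is an open semi-algebraic set $\cX'\subset\cX$, with $|\cX\setminus\cX'|\le B^C(\varsigma+\delta)$, on which they are $C^1$ and $\varsigma|Dy|+\delta|DM|$ is less than a small constant.

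The map $(x,v)\mapsto(x+M(x)v,\,y(x)+v)$ sends $\cX'\times\{|v|<\delta\}$ into $\cY$. Its Jacobian is $\det(I+DM\,v-M\,Dy)\ge1/2$. Its fibres are discrete, so each has at most $B^C$ points. The area formula gives $|\cX'|\delta^2\le B^C\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{elim}]
(a) Here we use only that $Z$ has bounded diameter and total measure at most $C\eta$. Apply Lemma~\ref{steep} with $\varsigma=1/M$, and discard $A\in\cX$. Fix $\ell$ and an integer $j$ with $|j|\le C|\ell|$. Write
\begin{equation}\label{planes}
A=A^\perp+\big(y+(2\pi j,0)\big)\ell^T/|\ell|^2,\qquad A^\perp\ell=0 .
\end{equation}
Then $A\ell\equiv y$, and $y\mapsto A$ has Lipschitz constant $1/|\ell|\le\varsigma$. By Fubini's theorem, each pair $(\ell,j)$ excludes measure at most $B^C|\ell|^{-2}\eta^{1/3}$. Now sum over $j$ and $\ell$.

(b) Let $\cY$ be the set of $(A,y,y')$, with $y,y'\in[-\pi,\pi]\times[-6,6]$, for which there is $z\in Z_A$ with $z+y,z+y'\in Z_A$. Each fibre $Z_A$ lies within $\eta^{1/2}$ of its boundary, so it is covered by $B^C\eta^{-1/2}$ discs of radius $\eta^{1/2}$. Hence each fibre of $\cY$ is covered by $B^C\eta^{-3/2}$ balls of radius $C\eta^{1/2}$ in $\R^4$. It follows that $|\cY|\le B^C\eta^{1/2}$.

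Suppose that the conclusion fails for $A$. Choose an offending site in each of the three annuli and take differences. This gives $m,m'$ with
\[ K\le|m|\le2K_3,\qquad K_4/2\le|m'|\le2K_5,\qquad(A,Am,Am')\in\cY \]
modulo $2\pi$. Apply Lemma~\ref{steep} to $\cY$ with $\varsigma=CK_3/K_4$, where $(A,y)$ plays the role of $x$. We get a set $\cX$ of measure at most $B^C(\varsigma+\eta^{1/6})$.

By part (a), the matrices $A$ with $(A,Am)\in\cX$ for some such $m$ have measure at most
\[ B^C\big(K^{-1}+K_3^g(\varsigma+\eta^{1/6})^{1/3}\big). \]
Here $K_3^g\varsigma^{1/3}\le C/K$, because $\lambda\ge3g+4$. For the remaining $A$ use the planes \eqref{planes} with $\ell=m'$. On them $(A,Am)$ is an affine function of $y'$ with Lipschitz constant at most $\varsigma$. So each choice of $m$, $m'$ and the two multiples of $2\pi$ excludes measure at most $B^C\eta^{1/6}$. There are at most $K^C$ such choices.
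\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BCM} D. Bambusi, A. Carati, A. Maiocchi, A survey on rigorous results for the dynamics of periodic FPU chains, arXiv:2606.07018.
\bibitem{BP} D. Bambusi, A. Ponno, On metastability in FPU, Comm. Math. Phys. 264 (2006).
\bibitem{BPR} S. Basu, R. Pollack, M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, Springer, 2006.
\bibitem{BBEIM} E. Belokolos, A. Bobenko, V. Enol'skii, A. Its, V. Matveev, \emph{Algebro-Geometric Approach to Nonlinear Integrable Equations}, Springer, 1994.
\bibitem{BKM} M. Berti, T. Kappeler, R. Montalto, Large KAM tori for quasi-linear perturbations of KdV, arXiv:1908.08768.
\bibitem{Bi} R. F. Bikbaev, On the local coordinates on the manifold of finite-gap solutions of the KdV equation, J. Math. Sci. 83 (1997).
\bibitem{B1} J. Bourgain, \emph{Green's Function Estimates for Lattice Schr\"odinger Operators and Applications}, Princeton University Press, 2005.
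\bibitem{B2} J. Bourgain, Anderson localization for quasi-periodic lattice Schr\"odinger operators on $\Z^d$, $d$ arbitrary, Geom. Funct. Anal. 17 (2007).
\bibitem{BGS} J. Bourgain, M. Goldstein, W. Schlag, Anderson localization for Schr\"odinger operators on $\Z^2$ with quasi-periodic potential, Acta Math. 188 (2002).
\bibitem{CW} W. Craig, C. E. Wayne, Newton's method and periodic solutions of nonlinear wave equations, Comm. Pure Appl. Math. 46 (1993).
\bibitem{FPU} E. Fermi, J. Pasta, S. Ulam, Studies of nonlinear problems, Los Alamos report LA-1940, 1955.
\bibitem{FM} G. Friesecke, A. Mikikits-Leitner, Cnoidal waves on Fermi--Pasta--Ulam lattices, arXiv:1208.2805.
\bibitem{FP} G. Friesecke, R. L. Pego, Solitary waves on FPU lattices I, Nonlinearity 12 (1999).
\bibitem{GPR} M. Gallone, A. Ponno, B. Rink, Korteweg--de Vries and Fermi--Pasta--Ulam--Tsingou: asymptotic integrability of quasi unidirectional waves, arXiv:2010.03520.
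\bibitem{GH} F. Gesztesy, H. Holden, \emph{Soliton Equations and Their Algebro-Geometric Solutions I}, Cambridge University Press, 2003.
\bibitem{HJ} Y. Hong, J. Jang, Long-time Korteweg--de Vries approximation for the Fermi--Pasta--Ulam--Tsingou system, arXiv:2609.30668.
\bibitem{KP} T. Kappeler, J. P\"oschel, \emph{KdV \& KAM}, Springer, 2003.
\bibitem{KL} H. Koch, R. Liu, The Fermi--Pasta--Ulam system and the Korteweg--de Vries equation: a low-regularity continuum limit, arXiv:2609.27190.
\bibitem{Kri} I. M. Krichever, Method of averaging for two-dimensional ``integrable'' equations, Funct. Anal. Appl. 22 (1988).
\bibitem{Kr} T. Kriecherbauer, On the existence of quasi-periodic lattice oscillations, arXiv:math/0502077.
\bibitem{Ku} S. B. Kuksin, \emph{Analysis of Hamiltonian PDEs}, Oxford University Press, 2000.
\bibitem{Le} B. Ya. Levin, \emph{Lectures on Entire Functions}, Amer. Math. Soc., 1996.
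\bibitem{MO} V. A. Marchenko, I. V. Ostrovskii, A characterization of the spectrum of Hill's operator, Mat. Sb. 97 (1975).
\bibitem{Mi} T. Mizumachi, $N$-soliton states of the FPU lattices, arXiv:1004.2646.
\bibitem{Ri} B. Rink, Proof of Nishida's conjecture on anharmonic lattices, Comm. Math. Phys. 261 (2006).
\bibitem{Sa} R. L. Sachs, Completeness of derivatives of squared Schr\"odinger eigenfunctions and explicit solutions of the linearized KdV equation, SIAM J. Math. Anal. 14 (1983).
\bibitem{SW} G. Schneider, C. E. Wayne, Counter-propagating waves on fluid surfaces and the continuum limit of the Fermi--Pasta--Ulam model, in \emph{International Conference on Differential Equations (Berlin, 1999)}, World Scientific, 2000.
\bibitem{Wa} W.-M. Wang, Infinite energy quasi-periodic solutions to nonlinear Schr\"odinger equations on $\R$, arXiv:1908.11627.
\bibitem{YC} Y. Yomdin, G. Comte, \emph{Tame Geometry with Application in Smooth Analysis}, Lecture Notes in Math. 1834, Springer, 2004.
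\bibitem{ZK} N. J. Zabusky, M. D. Kruskal, Interaction of ``solitons'' in a collisionless plasma and the recurrence of initial states, Phys. Rev. Lett. 15 (1965).
\end{thebibliography}

\end{document}
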